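# A short proof that rank-four bound entangled states of two qutrits come from unextendible product bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skowronek, and independently Chen and Đoković, proved that every entangled two-qutrit state of rank four with positive partial transpose is locally equivalent to the projection complementary to an unextendible product basis. We give a short proof. In suitable coordinates the state is the Laplacian of a weighted hexagon with one negative edge, so its kernel contains a vector that increases along the other five edges. The intermediate value theorem turns this vector into a product vector, and its monotonicity lets us write down the required local transformation. No projective invariants, sign tables or computer checks are needed.

## 1. Introduction

A *state* is a nonzero positive semidefinite operator on $\mathbb C^3\otimes\mathbb C^3$; we do not normalise the trace. It is *separable* if it is a sum of operators $|a\otimes b\rangle\langle a\otimes b|$, and *entangled* otherwise. An operator $\sigma$ is *PPT* if both $\sigma$ and its partial transpose $\sigma^\Gamma$ are positive semidefinite. A PPT state is *extreme* if it spans an extreme ray of the cone of PPT operators. An *unextendible product basis* (UPB) is an orthonormal family of product vectors whose orthogonal complement is nonzero and contains no product vector [1]. Product vectors are always nonzero.

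**Theorem.** *A PPT state $\rho$ of rank four on $\mathbb C^3\otimes\mathbb C^3$ is entangled if and only if*

$$
\rho=\kappa\,(A\otimes B)^*\Big(I-\sum_{i=1}^5|v_i\otimes w_i\rangle\langle v_i\otimes w_i|\Big)(A\otimes B) \tag{1}
$$

*for some $\kappa>0$, some $A,B\in\mathrm{SL}(3,\mathbb C)$ and some UPB $\{v_i\otimes w_i\}_{i=1}^5$. In that case $\rho$ is extreme and $\rho^\Gamma$ has rank four.*

This is the main theorem of [12], where states are taken up to positive factors and $\kappa$ is suppressed.

### Previous proofs

Leinaas, Myrheim and Sollid [10] conjectured the theorem on numerical evidence. I know of two proofs, both from 2011.

* **Skowronek [12]** finds six product vectors in $\ker\rho$. He proves that five of them are in general position, shows that four projective invariants are real, and characterises by their signs the quintuples that can be made orthogonal. He finishes with a computer search through the signs of 19 quantities under 76 constraints, matched against 12 permutations.
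* **Chen and Đoković [3]** classify quintuples of product vectors by projective invariants and reduce $\rho$ to a four-parameter normal form. They locate three kernel vectors through the roots of a cubic, and match the resulting invariants against a table of twelve "UPB symbols".

The result is still quoted from the 2011 work in recent papers such as [11].

### What is new

Both proofs spend most of their effort on general position and on deciding, through invariants, when five product vectors can be made orthogonal. We replace both parts.

1. General position follows from one observation (Lemma 2). If it fails, a natural orthogonal basis of $\mathbb C^4$ splits $\rho$ into four pure product states.
2. We start from only four product vectors and *construct* the fifth (Step 3 of Section 5). It is automatically real, and its coordinates come in a known order.
3. This order gives explicit formulas for $A$, $B$ and the UPB (Step 5). There is only one case.

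The other ingredients are known, and we prove them here. Lemma 1 uses the subtraction technique of Horodecki, Lewenstein, Vidal and Cirac [9]. The transversality argument in Lemma 3 is Skowronek's. Lemma 4 is the normal form of Hansen, Hauge, Myrheim and Sollid [5], who also observed that a fifth product vector determines the state. Hansen and Myrheim [6, §4] use this normal form to construct rank-four states; we read it as a graph Laplacian. Related expansions with one negative coefficient appear in work of Ha and Kye [4] and, for sums of squares, of Blekherman [2].

### Quoted results

We quote two classical facts, both of which are also used in [12].

**Fact A** (Woronowicz [13]; M., P. and R. Horodecki [8]). *Every PPT state on $\mathbb C^2\otimes\mathbb C^3$ is separable.*

**Fact B** (Bézout's theorem). *Let $K\subset\mathbb C^3\otimes\mathbb C^3$ be a five-dimensional subspace. Suppose that every product vector $a\otimes b\in K$ satisfies*

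$$K\cap(a\otimes\mathbb C^3+\mathbb C^3\otimes b)=\mathbb C\,(a\otimes b).$$

*Then $K$ contains exactly six product vectors, up to scalars.*

Indeed, the Segre variety $\mathbb P^2\times\mathbb P^2\subset\mathbb P^8$ has dimension four and degree six, and the hypothesis says that $\mathbb P(K)$ meets it transversally [7, Theorem 18.3 and Example 18.15].

Unlike [12], we need neither the separability of PPT states of rank three nor the classification of two-qutrit UPBs.

## 2. Conventions

Inner products are antilinear in the first variable. Write $e_{ij}=e_i\otimes e_j$, $\mathbf 1=e_1+e_2+e_3$ and $\sigma_{ij,kl}=\langle e_{ij},\sigma e_{kl}\rangle$. The partial transpose is defined by $\sigma^\Gamma_{ij,kl}=\sigma_{kj,il}$. Equivalently,

$$\langle x\otimes y,\ \sigma^\Gamma(x'\otimes y')\rangle=\langle \bar x'\otimes y,\ \sigma(\bar x\otimes y')\rangle .$$

A *local transformation* is a map $\sigma\mapsto(A\otimes B)^*\sigma(A\otimes B)$ with $A,B$ invertible. It sends $\sigma^\Gamma$ to $(\bar A\otimes B)^*\sigma^\Gamma(\bar A\otimes B)$. Also, the partial transposes on the two factors are transposes of each other. Hence local transformations and the exchange of the factors preserve the PPT property, separability, extremality, and the ranks of $\sigma$ and $\sigma^\Gamma$. They preserve the form (1) too, since scalar factors of $A$ and $B$ can be absorbed into $\kappa$. We use these operations freely.

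Suppose that $\sigma$ is PPT and $\sigma(a\otimes b)=0$. Then $\langle\bar a\otimes b,\sigma^\Gamma(\bar a\otimes b)\rangle=0$, so positivity gives

$$\sigma^\Gamma(\bar a\otimes b)=0. \tag{2}$$

Pairing (2) with $\bar x\otimes y$ shows that $\langle a\otimes y,\sigma(x\otimes b)\rangle=0$ for all $x,y$.

**From now on, $\rho$ is an entangled PPT state of rank four.** Write $\rho=F^*F$ with $F:\mathbb C^3\otimes\mathbb C^3\to\mathbb C^4$, so that $\ker F=\ker\rho$. The last identity becomes

$$F(a\otimes\mathbb C^3)\ \perp\ F(\mathbb C^3\otimes b)\qquad\text{whenever } a\otimes b\in\ker\rho. \tag{3}$$

## 3. Four product vectors in the kernel

**Lemma 1.** *If $a\ne0$ and $a\otimes b,\ a\otimes b'\in\ker\rho$, then $b,b'$ are linearly dependent. The same holds with the factors exchanged.*

*Proof.* Suppose not. After a local transformation, $\rho$ annihilates $e_{12}$ and $e_{13}$. By (2), so does $\rho^\Gamma$. Hence the entries

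$$\rho_{ij,11}=\rho^\Gamma_{1j,i1}\qquad\text{and}\qquad\rho^\Gamma_{ij,11}=\rho_{1j,i1}$$

vanish for $j=2,3$. For $j=1$ they are complex conjugates of each other. So there is $u\in\mathbb C^3$ with

$$\rho e_{11}=u\otimes e_1,\qquad \rho^\Gamma e_{11}=\bar u\otimes e_1,\qquad u_1=\rho_{11,11}\ge0 .$$

If $u_1=0$, then $\rho e_{11}=0$, and we put $\tau=0$. Otherwise put $\tau=|u\otimes e_1\rangle\langle u\otimes e_1|/u_1$. The Cauchy–Schwarz inequality $|\langle z,\rho e_{11}\rangle|^2\le u_1\langle z,\rho z\rangle$ gives $\tau\le\rho$. The same inequality for $\rho^\Gamma$ gives $\tau^\Gamma\le\rho^\Gamma$.

Thus $\rho-\tau$ is PPT. It annihilates $e_{11},e_{12},e_{13}$, so it is supported on $\operatorname{span}(e_2,e_3)\otimes\mathbb C^3$ and is separable by Fact A. Then $\rho$ is separable, a contradiction. ∎

**Lemma 2.** *Let $a_i\otimes b_i$, $i=1,2,3$, be pairwise non-proportional product vectors in $\ker\rho$. Then $a_1,a_2,a_3$ are linearly independent, and so are $b_1,b_2,b_3$.*

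*Proof.* By Lemma 1, the $a_i$ are pairwise independent, and so are the $b_i$. By symmetry it suffices to treat the $a_i$. Suppose they are dependent, and rescale them so that $a_1+a_2+a_3=0$.

Fix $k$. Since $F(a_k\otimes b_k)=0$, the two vectors $F(a_j\otimes b_k)$ with $j\ne k$ are negatives of each other. Call them $\pm g_k$. They are nonzero by Lemma 1. For $j\neq k$ we have $g_k\in F(a_j\otimes\mathbb C^3)$, so (3) gives

$$g_k\perp F(\mathbb C^3\otimes b_j)\qquad(j\ne k). \tag{4}$$

In particular $g_1,g_2,g_3$ are mutually orthogonal. Complete them to an orthogonal basis of $\mathbb C^4$ by a vector $g_4$. The space $F(a_j\otimes\mathbb C^3)$ has dimension at most two and contains two of $g_1,g_2,g_3$, so it is spanned by those two. Therefore

$$g_4\perp F(a_j\otimes\mathbb C^3)\qquad(j=1,2,3). \tag{5}$$

By (4) and (5), each of the four vectors $F^*g_k$ is orthogonal to $\mathbb C^3\otimes P$ or to $P\otimes\mathbb C^3$ for some two-dimensional subspace $P$. Since $P^\perp$ is a line, $F^*g_k$ is a product vector. Hence

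$$\rho=F^*F=\sum_{k=1}^4\frac{|F^*g_k\rangle\langle F^*g_k|}{\|g_k\|^2}$$

is separable, a contradiction. ∎

**Lemma 3.** *After a local transformation, $\ker\rho$ contains*

$$e_1\otimes e_1,\qquad e_2\otimes e_2,\qquad e_3\otimes e_3,\qquad \mathbf 1\otimes\mathbf 1. \tag{6}$$

*Proof.* Let $a\otimes b\in\ker\rho$ be a product vector, and suppose $a\otimes y+x\otimes b\in\ker\rho$. The vectors $F(a\otimes y)$ and $F(x\otimes b)$ sum to zero and are orthogonal by (3), so both vanish. Lemma 1 gives $y\in\mathbb Cb$ and $x\in\mathbb Ca$. Thus Fact B applies to $\ker\rho$.

Take four of the six product vectors. By Lemma 2, any three of their first factors are independent. So an invertible matrix takes these four factors to multiples of $e_1,e_2,e_3,\mathbf 1$. The same holds for the second factors. ∎

## 4. The hexagon

Join two off-diagonal positions of a $3\times3$ matrix when they share a row or a column. The resulting graph is a hexagon, with one edge for each row and one for each column. In cyclic order, its vertices correspond to

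$$(h_1,\dots,h_6)=(e_{12},\ e_{13},\ e_{23},\ e_{21},\ e_{31},\ e_{32}).$$

Indices on the hexagon are taken modulo 6. The *hexagon coordinates* of a vector $z$ are $z_k=\langle h_k,z\rangle$. Each difference $d_k=h_{k+1}-h_k$ is a real product vector; for example, $d_1=e_1\otimes(e_3-e_2)$.

**Lemma 4.** *Let $\sigma$ be any PPT operator that annihilates the vectors (6). Then there are real weights $c_1,\dots,c_6$ with*

$$\sigma=\sum_{k=1}^6c_k\,|d_k\rangle\langle d_k|. \tag{7}$$

*Consequently $\sigma^\Gamma=\sigma$, and*

$$\sigma z=0\iff c_k(z_{k+1}-z_k)\text{ does not depend on }k. \tag{8}$$

*Proof.* By (2), $\sigma^\Gamma$ also annihilates the vectors (6). So the entry $\sigma_{ij,kl}=\sigma^\Gamma_{kj,il}$ vanishes if $i=j$, $k=l$, $k=j$ or $i=l$. Thus row $ii$ of $\sigma$ is zero. If $\{i,j,m\}=\{1,2,3\}$, then row $ij$ can be nonzero only in column $ij$ and in the columns $im$ and $mj$, which are its neighbours on the hexagon. The same holds for $\sigma^\Gamma$.

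Row $ij$ of the equations $\sigma(\mathbf 1\otimes\mathbf 1)=0$ and $\sigma^\Gamma(\mathbf 1\otimes\mathbf 1)=0$ now reads

$$\sigma_{ij,ij}+\sigma_{ij,im}+\sigma_{ij,mj}=0,\qquad \sigma_{ij,ij}+\sigma_{ij,im}+\overline{\sigma_{ij,mj}}=0 .$$

Hence $\sigma_{ij,mj}$ is real, and then so is $\sigma_{ij,im}$. So $\sigma$ is a real symmetric matrix with zero row sums whose off-diagonal entries are supported on the edges of the hexagon. This is (7), with $c_k=-\langle h_k,\sigma h_{k+1}\rangle$.

Since the $d_k$ are real product vectors, $\sigma^\Gamma=\sigma$. Finally, $\sigma z=\sum_kc_k(z_{k+1}-z_k)\,d_k$, and a linear combination of the $d_k$ vanishes exactly when all its coefficients are equal. ∎

Condition (8) is Kirchhoff's current law for conductances $c_k$ and potentials $z_k$.

## 5. Proof of the theorem

A state of the form (1) is entangled. Indeed, the range of a separable state contains a product vector, and the range of the projection in (1) does not.

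Conversely, let $\rho$ be an entangled PPT state of rank four. By Lemmas 3 and 4 we may assume that

$$\rho=\sum_{k=1}^6c_k|d_k\rangle\langle d_k|,\qquad c_k\in\mathbb R .$$

In these coordinates $\rho^\Gamma=\rho$, so **$\rho^\Gamma$ has rank four**.

**Step 1. Exactly one weight is negative.** Some weight is negative, because $\rho$ is entangled. We may permute $e_1,e_2,e_3$ simultaneously in both factors, and we may exchange the factors. These operations preserve the set (6) and act transitively on the six rows and columns, that is, on the edges of the hexagon. So assume $c_6<0$.

For $1\le k\le5$, the vector $z=h_1+\dots+h_k$ gives $0\le\langle z,\rho z\rangle=c_k+c_6$. Hence $c_1,\dots,c_5>0$.

**Step 2. An increasing potential.** The vectors with constant hexagon coordinates form a four-dimensional space, while $\dim\ker\rho=5$. So some $z\in\ker\rho$ has non-constant hexagon coordinates. By (8), $z_{k+1}-z_k=J/c_k$ for a constant $J\ne0$. Summing around the hexagon gives $\sum_k1/c_k=0$.

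We can therefore choose real numbers $t_1,\dots,t_6$ with

$$t_{k+1}-t_k=1/c_k\qquad\text{for all }k\text{ modulo }6. \tag{9}$$

They are determined up to a common additive constant. By Step 1, $t_1<t_2<\dots<t_6$.

**Step 3. A fifth product vector.** The polynomial

$$p(s)=(t_1-s)(t_3-s)(t_5-s)-(t_2-s)(t_4-s)(t_6-s)$$

satisfies $p(t_2)<0<p(t_3)$, so it has a root in $(t_2,t_3)$. Subtract this root from every $t_k$. Then (9) still holds, and

$$t_1<t_2<0<t_3<t_4<t_5<t_6,\qquad t_1t_3t_5=t_2t_4t_6 .$$

Put

$$x=\Big(t_2,\ t_3,\ \frac{t_3t_5}{t_4}\Big),\qquad y=\Big(\frac{t_4}{t_3},\ \frac{t_1}{t_2},\ 1\Big).$$

The hexagon coordinates of $x\otimes y$ are

$$(x_1y_2,\ x_1y_3,\ x_2y_3,\ x_2y_1,\ x_3y_1,\ x_3y_2)=(t_1,\dots,t_6).$$

So $x\otimes y\in\ker\rho$, by (8) and (9). The ratios $x_3/x_2=t_5/t_4$, $y_1/y_3=t_4/t_3$ and $y_2/y_1=t_6/t_5$ all exceed 1. Hence

$$x_1<0<x_2<x_3,\qquad 0<y_3<y_1<y_2. \tag{10}$$

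We now have five product vectors $a_i\otimes b_i$ in $\ker\rho$, where

$$(a_1,\dots,a_5)=(e_1,e_2,e_3,\mathbf 1,x),\qquad (b_1,\dots,b_5)=(e_1,e_2,e_3,\mathbf 1,y).$$

**Step 4. Uniqueness and extremality.** *Every PPT operator $\sigma$ that annihilates these five vectors is a multiple of $\rho$.* Indeed, $\sigma$ has the form (7) with some weights $c'_k$. By (8) applied to $x\otimes y$, the number $c'_k(t_{k+1}-t_k)=c'_k/c_k$ does not depend on $k$.

If $\rho=\sigma_1+\sigma_2$ with $\sigma_1,\sigma_2$ PPT, then positivity forces both summands to annihilate $\ker\rho$. So both are multiples of $\rho$, and **$\rho$ is extreme**.

**Step 5. The UPB.** By (10), we can define positive numbers $\alpha,\beta,\gamma,\lambda,\mu,\nu$ by

$$(\alpha^2,\beta^2,\gamma^2)=(-x_1,\ x_2,\ x_3-x_2),\qquad (\lambda^2,\mu^2,\nu^2)=(y_3,\ y_1-y_3,\ y_2-y_1).$$

Define invertible real matrices $A$ and $B$ by

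$$Au=\Big(\frac{u_1}{\alpha},\ \frac{u_2}{\beta},\ \frac{u_3-u_2}{\gamma}\Big),\qquad Bu=\Big(\frac{u_3}{\lambda},\ \frac{u_1-u_3}{\mu},\ \frac{u_2-u_1}{\nu}\Big).$$

They act on our vectors as follows.

| $i$ | $Aa_i$ | $Bb_i$ |
|---|---|---|
| 1 | $(1/\alpha,\ 0,\ 0)$ | $(0,\ 1/\mu,\ -1/\nu)$ |
| 2 | $(0,\ 1/\beta,\ -1/\gamma)$ | $(0,\ 0,\ 1/\nu)$ |
| 3 | $(0,\ 0,\ 1/\gamma)$ | $(1/\lambda,\ -1/\mu,\ 0)$ |
| 4 | $(1/\alpha,\ 1/\beta,\ 0)$ | $(1/\lambda,\ 0,\ 0)$ |
| 5 | $(-\alpha,\ \beta,\ \gamma)$ | $(\lambda,\ \mu,\ \nu)$ |

Among the $Aa_i$, the pairs $12,\ 13,\ 25,\ 34,\ 45$ are orthogonal. Among the $Bb_i$, the remaining pairs $14,\ 15,\ 23,\ 24,\ 35$ are orthogonal. So, with $v_i=Aa_i/\|Aa_i\|$ and $w_i=Bb_i/\|Bb_i\|$, the five vectors $v_i\otimes w_i$ are orthonormal.

Up to sign, the determinant of any three of the $a_i$ is $1$, $x_j$ or $x_j-x_l$ with $j\ne l$. These numbers are nonzero by (10), so any three of the $v_i$ are independent. The same argument applies to the $w_i$. A nonzero vector is therefore orthogonal to at most two of the $v_i$, and to at most two of the $w_i$. Hence no product vector is orthogonal to all five $v_i\otimes w_i$, and they form a UPB.

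The projection $\Pi=I-\sum_i|v_i\otimes w_i\rangle\langle v_i\otimes w_i|$ satisfies $\Pi^\Gamma=\Pi$, because the $v_i$ are real. So $(A\otimes B)^*\Pi(A\otimes B)$ is a nonzero PPT operator that annihilates all five $a_i\otimes b_i$. By Step 4 it is a positive multiple of $\rho$. Multiplying $A$ and $B$ by scalars to make their determinants 1, we find that **$\rho$ has the form (1)**. ∎

**Example.** Take $(1/c_1,\dots,1/c_6)=(2,2,1,2,2,-9)$. Step 3 gives $t=(-3,-1,1,2,4,6)$, $x=(-1,1,2)$ and $y=(2,3,1)$. All six parameters in Step 5 equal 1. The table is then the Tiles UPB of [1], up to the signs and order of the basis vectors.
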